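\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\Br}{\mathcal{B}r}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sh}{\mathbin{\sqcup\!\!\sqcup}}
\newcommand{\act}{\triangleright}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{Subalgebras of free brace algebras are free\\ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. Foissy proved that, over a field of characteristic zero, a free brace algebra is a free pre-Lie algebra. We extend this in two directions. Over any commutative ring, a free brace algebra is a free pre-Lie algebra with divided powers, on an explicit set of planar rooted trees. Over any field, all its pre-Lie subalgebras are free (as restricted pre-Lie algebras in positive characteristic), and so are all its divided power subalgebras and all its brace subalgebras. Hence brace algebras, pre-Lie algebras with divided powers and restricted pre-Lie algebras form Nielsen--Schreier varieties. We also show that ordinary pre-Lie algebras do not form such a variety in positive characteristic, and that the converse of Foissy's theorem is false.\\

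AMS CLASSIFICATION. 17A30, 17A50, 17D25, 16T30, 05C05.

\tableofcontents

\section*{Introduction}

Rooted trees decorated by a set $\D$ form a basis of the free pre-Lie algebra $\PL(\D)$ \cite{CL,DL}, and planar ones form a basis of the free brace algebra $\Br(\D)$ \cite{Chapoton,FoissyTrees}. These algebras are related by duality to the Connes--Kreimer Hopf algebra $\h_R^\D$ \cite{CK} and to its planar version $\h_{PR}^\D$ \cite{FoissyTrees}. The binary operation of a brace algebra satisfies the left pre-Lie identity
$$(x\circ y)\circ z-x\circ(y\circ z)=(y\circ x)\circ z-y\circ(x\circ z),$$
and Foissy proved in \cite{Foissy} that $(\Br(\D),\circ)$ is a free pre-Lie algebra over a field of characteristic zero.

Two later results, both in characteristic zero, strengthen this theorem. Dotsenko and Foissy \cite{DF} showed that the brace operad is free as a left and as a right module over the pre-Lie operad. Dotsenko and Umirbaev \cite{DU} showed that pre-Lie algebras form a Nielsen--Schreier variety, that is, subalgebras of free algebras are free; they point out that systematic methods for this property are lacking in positive characteristic. For brace subalgebras of $\Br(\D)$, Li, Mo and Zhao \cite{LMZ} obtained freeness for two generators in characteristic zero. They also state that brace algebras do not form a Nielsen--Schreier variety, but they deduce this from the same statement for pre-Lie algebras, which \cite{DU} refutes.

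In characteristic $p$, the pre-Lie algebra underlying a brace algebra is restricted in the sense of Dzhumadil'daev \cite{Dz}. It also carries divided powers, as shown by Cesaro \cite{Cesaro}; see \cite{Verstraete} for their role in deformation theory. With these structures, we prove the following.
\begin{enumerate}
\item Over any commutative ring, $\Br(\D)$ is a free pre-Lie algebra with divided powers. It is freely generated by the planar trees such that the word formed by the subtrees born at the root has no Lyndon factor of length one. For $\D$ nonempty, it is free as an ordinary pre-Lie algebra if and only if the ring contains $\mathbb{Q}$ (theorem \ref{ring}).
\item Over any field, every brace subalgebra, every divided power subalgebra and every pre-Lie subalgebra of $\Br(\D)$ is free; in characteristic $p$, pre-Lie subalgebras are free as restricted pre-Lie algebras. No grading or finiteness is assumed (theorem \ref{main}).
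\end{enumerate}
The second result contains the theorem of \cite{Foissy} and the pre-Lie theorem of \cite{DU}, and uses neither. It implies that all automorphisms of finitely generated free brace algebras are tame, which is proved in \cite{LMZ} for two generators in characteristic zero. The corollaries of \cite{Foissy} on Hopf algebras are extended to all commutative rings. The last section gives three counterexamples which mark the limits of these statements.

The proofs view a brace algebra $A$ as a module over a bialgebra $T(A)$, and use several known ideas. Free pre-Lie algebras are described as free modules by Chapoton and Livernet \cite{CL}. The comparison with the shuffle product comes from \cite{Foissy,DF}, and theorem \ref{ring} combines it with Radford's triangularity theorem. Proving the Nielsen--Schreier property through modules over an enveloping algebra is the method of Umirbaev \cite{Umirbaev,DU}. Here each graded subalgebra gives a sub-bialgebra of $T(A)$, so a theorem of Milnor and Moore provides the required freeness of modules, and no division by integers is needed.\\

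{\bf Notations.} $K$ is a nonzero commutative ring, and $p$ is a prime. All brace algebras are free as $K$-modules, and graded brace algebras have positive degrees only. Graded modules are $\mathbb{N}$-graded, and are called free if they have a homogeneous basis. The augmentation ideal of a connected graded algebra $R$ is denoted by $R^+$. Modules are left modules unless otherwise stated.

\section{Brace algebras and their pre-Lie structures}

\subsection{The bialgebra of a brace algebra}

Let $A$ be a free $K$-module. We write the tensors of $T(A)=\bigoplus_{n\geq 0}A^{\otimes n}$ as words. We denote by $\sh$ the shuffle product, by $\Delta(u)=\sum u^{(1)}\otimes u^{(2)}$ the deconcatenation coproduct, by $\varepsilon$ its counit, and by $\pr:T(A)\to A$ the projection on words of length one.

\begin{defi}\textnormal{A {\it brace algebra} is a module $A$ with a linear map $\act:T(A)\otimes A\to A$ such that $1\act a=a$ and $u\act(w\act a)=(u*w)\act a$, where
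\begin{equation}\label{star}
u*(b_1\ldots b_n)=\sum u_0\,(u_1\act b_1)\,u_2\ldots(u_{2n-1}\act b_n)\,u_{2n}.
\end{equation}
The sum is over the factorisations $u=u_0\ldots u_{2n}$ into possibly empty words.}
\end{defi}

In the notation of \cite{Foissy}, $(a_1\ldots a_n)\act b=\langle a_1,\ldots,a_n;b\rangle$. The pre-Lie product is $a\circ b=a\act b$ for $a,b\in A$. From (\ref{star}) we get
\begin{equation}\label{proj}
\pr(u*w)=u\act\pr(w)+\varepsilon(w)\pr(u),
\end{equation}
and the component of length $k\geq1$ of $u*w$ is
\begin{equation}\label{length}
\sum\pr(u^{(1)}*w^{(1)})\otimes\ldots\otimes\pr(u^{(k)}*w^{(k)}).
\end{equation}
So $*$ is a morphism of coalgebras. The two coalgebra morphisms $(u*v)*w$ and $u*(v*w)$ have the same projection on $A$, by (\ref{proj}) and the brace axiom, so they are equal. Hence $(T(A),*,\Delta)$ is a bialgebra and $A$ is a $T(A)$-module; this construction is classical \cite{GV,Chapoton,OG}. From now on, $T(A)$ is an algebra for $*$.

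For two words $u,w$, the terms of maximal length of $u*w$ add up to $u\sh w$. For $a\in A$, more precisely,
\begin{equation}\label{letter}
a*w=a\sh w+\partial_a(w),\qquad\partial_a(b_1\ldots b_n)=\sum_{i=1}^n b_1\ldots(a\circ b_i)\ldots b_n,
\end{equation}
and $\partial_a$ is a derivation of $\sh$.

The algebra $\Br(\D)$ has a basis of planar rooted trees decorated by $\D$, and is graded by the number of vertices. Planar forests, that is words of trees, form a basis of $T(\Br(\D))$. We denote by $B_d(w)$ the tree obtained by attaching the forest $w$ to a new root decorated by $d$, and we identify $d$ with $B_d(1)$. The braces are determined recursively by (\ref{star}) and
\begin{equation}\label{graft}
u\act B_d(w)=B_d(u*w).
\end{equation}
This description \cite{Chapoton,FoissyTrees} has integer coefficients and is valid over any ring: a map $\Theta$ from $\D$ to a brace algebra extends uniquely to a morphism by $\Theta(B_d(w))=T(\Theta)(w)\act\Theta(d)$. By (\ref{graft}), {\it $\Br(\D)$ is a free $T(\Br(\D))$-module with basis $\D$}.

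\subsection{Three kinds of subalgebras}

Let $B$ be a submodule of a brace algebra $A$, spanned by a subset $E$ of some basis of $A$. Over a field, this allows any subspace. For a finitely supported map $m:E\to\mathbb{N}$, let $\gamma_m$ be the sum of all the words in which each $a\in E$ occurs exactly $m_a$ times. We consider three submodules
$$\Sigma(B)\subseteq\Gamma(B)\subseteq T(B)$$
of $T(A)$. Here $\Gamma(B)$ is the module of symmetric tensors on $B$. It has the $\gamma_m$ as a basis, and is a cocommutative subcoalgebra. The module $\Sigma(B)$ is spanned by the products $b_1\sh\ldots\sh b_n$, with $n\geq0$ and $b_i\in B$. We use $\Sigma$ only when $K$ is a field. In characteristic zero $\Sigma(B)=\Gamma(B)$. In characteristic $p$, a basis of $\Sigma(B)$ is given by the $\gamma_m$ with all $m_a<p$.

In the sequel, $C$ stands for one of the symbols $T$, $\Gamma$, $\Sigma$.

\begin{defi}\textnormal{$B$ is a {\it $C$-subalgebra} of $A$ if $C(B)\act B\subseteq B$.}
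\end{defi}

\begin{lemma}\label{sub}
If $B$ is a $C$-subalgebra of $A$, then $C(B)$ is a sub-bialgebra of $T(A)$. Over a field, the $\Sigma$-subalgebras are exactly the pre-Lie subalgebras, and for these $\Sigma(B)$ is the subalgebra of $T(A)$ generated by $B$.
\end{lemma}

\begin{proof} For $C=T$, this follows from (\ref{star}). Let $C=\Gamma$ and $u,w\in\Gamma(B)$. By (\ref{proj}), all the factors in (\ref{length}) belong to $B$. The tensor (\ref{length}) is symmetric because $\Gamma(B)$ is cocommutative. So $u*w\in\Gamma(B)$.

A $\Sigma$-subalgebra is a pre-Lie subalgebra, as $B\subseteq\Sigma(B)$. Conversely, let $B$ be a pre-Lie subalgebra, and let $R$ be the subalgebra of $T(A)$ generated by $B$. For $a\in B$, the derivation $\partial_a$ sends a shuffle product of $n$ elements of $B$ to a sum of such products. By (\ref{letter}), $B*\Sigma(B)\subseteq\Sigma(B)$, so $R\subseteq\Sigma(B)$. The equality $a\sh w=a*w-\partial_a(w)$ gives the other inclusion by induction on $n$. Finally, $R\act B\subseteq B$, and $R$ is a sub-bialgebra because its generators are primitive. \end{proof}

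\subsection{Free objects and a criterion of freeness}

Let $X$ be a set. Over any ring, $\PL(X)$ has a basis of rooted trees decorated by $X$, and $\tau\circ\tau'$ is the sum of the graftings of $\tau$ on the vertices of $\tau'$ \cite{CL,DL}. We also use the notation $B_x$ for these trees. By (\ref{letter}) and (\ref{graft}), the recursion
\begin{equation}\label{phi}
\varphi(B_x(\tau_1\ldots\tau_n))=B_x(\varphi(\tau_1)\sh\ldots\sh\varphi(\tau_n))
\end{equation}
defines the pre-Lie morphism $\varphi:\PL(X)\to\Br(X)$ which fixes $X$. Let $\widehat\tau$ be the sum of the distinct planar decorated trees whose underlying decorated tree is $\tau$. By induction, $\varphi(\tau)=|\mathrm{Aut}(\tau)|\,\widehat\tau$. We put
$$F_T(X)=\Br(X),\qquad F_\Gamma(X)=\bigoplus_\tau K\widehat\tau,\qquad F_\Sigma(X)=\varphi(\PL(X)).$$

\begin{lemma}\label{freeobj}
$F=F_C(X)$ is the $C$-subalgebra of $\Br(X)$ generated by $X$. It is a free $C(F)$-module with basis $X$.
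\end{lemma}

\begin{proof} The elements $\widehat\tau$ have disjoint supports, so they are part of a basis of $\Br(X)$. In each case,
$$F=\bigoplus_{x\in X}B_x(C(F)).$$
This is clear for $T$, and follows from (\ref{phi}) for $\Sigma$. For $\Gamma$, if $\tau=B_x(\prod_\sigma\sigma^{m_\sigma})$, then $\widehat\tau=B_x(\gamma_m)$, where $\gamma_m$ is formed with the letters $\widehat\sigma$. By induction on the degree, $F$ is contained in every $C$-subalgebra containing $X$.

It remains to see that $C(F)\act F\subseteq F$. This is clear for $T$, and follows from lemma \ref{sub} for $\Sigma$. For $\Gamma$, assume that it holds in total degree less than $n$. Let $u\act B_x(w)$ be of degree $n$, with $u,w\in\Gamma(F)$ homogeneous. As $u*w$ has degree $n-1$, the factors in (\ref{length}) belong to $F$. So $u*w\in\Gamma(F)$ as in lemma \ref{sub}, and $u\act B_x(w)=B_x(u*w)\in F$. \end{proof}

These algebras are the free objects of known categories. We recall the results of Cesaro which say so, in our left-handed conventions.
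\begin{enumerate}
\item {\it Pre-Lie algebras with divided powers} are the algebras over the monad which sends a free module $V$ to $\bigoplus_n(\mathit{PreLie}(n)\otimes V^{\otimes n})^{S_n}$. This structure is given by a family of polynomial operations \cite[Theorem B]{Cesaro}. Every brace algebra carries it, the operations being $(b_1^{r_1}\sh\ldots\sh b_n^{r_n})\act a$, with powers taken for concatenation, and the free object on $X$ embeds in $\Br(X)$ \cite[Section 6.1]{Cesaro}. So $\Gamma$-subalgebras are divided power subalgebras, and the free object is $F_\Gamma(X)$.
\item Over a field of characteristic $p$, a pre-Lie algebra is {\it restricted} if $L_a^p=L_{a^{[p]}}$ for all $a$, where $L_a(b)=a\circ b$ and $a^{[p]}=L_a^{p-1}(a)$. By \cite[Theorem A]{Cesaro}, the free restricted pre-Lie algebra on $X$ is the image of $\PL(X)$ in the free algebra with divided powers. So it is $F_\Sigma(X)$.
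\end{enumerate}
If $K$ contains $\mathbb{Q}$, then $\varphi$ is an isomorphism from $\PL(X)$ to $F_\Gamma(X)$.

Let $X$ be a family of elements of a $C$-subalgebra $B$ of $A$, and let $\Theta_X:\Br(X)\to A$ be the corresponding brace morphism. By lemma \ref{freeobj} and induction on the degree, $\Theta_X(F_C(X))\subseteq B$.

\begin{defi}\textnormal{$B$ is {\it $C$-free on $X$} if $\Theta_X:F_C(X)\to B$ is bijective.}
\end{defi}

\begin{lemma}\label{criterion}
Let $A$ be a graded brace algebra, and let $B$ be a $C$-subalgebra with a homogeneous basis over $K$. If a family $X$ of homogeneous elements is a basis of the $C(B)$-module $B$, then $B$ is $C$-free on $X$.
\end{lemma}

\begin{proof} Put $F=F_C(X)$, and grade it by giving each $x\in X$ its degree in $A$. Assume that $\Theta_X:F\to B$ is bijective in degrees less than $n$. Then so is the induced map $C(F)\to C(B)$. Under the identifications $F=C(F)\otimes KX$ and $B=C(B)\otimes KX$, the map $\Theta_X$ is this induced map tensored with the identity of $KX$. As the elements of $X$ have positive degrees, $\Theta_X$ is bijective in degree $n$. \end{proof}

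\section{Freeness of $\Br(\D)$ over a commutative ring}

\subsection{Lyndon words}

Let $E$ be a totally ordered alphabet, and order words lexicographically. A {\it Lyndon word} is a nonempty word which is strictly smaller than its proper nonempty suffixes. Every word has a unique factorisation $w=l_1^{i_1}\ldots l_k^{i_k}$ with $l_1>\ldots>l_k$ Lyndon words. Radford's theorem \cite{Radford}, in the form of \cite[Theorem 6.1]{Reutenauer}, states that
\begin{equation}\label{radford}
P_w:=\frac{l_1^{\sh i_1}\sh\ldots\sh l_k^{\sh i_k}}{i_1!\ldots i_k!}=w+\sum_{u<w}\alpha_u u,\qquad\alpha_u\in\mathbb{N}.
\end{equation}
For $a\in E$, we denote by $e_a(w)$ the exponent of the one-letter word $a$ in this factorisation.

\begin{lemma}\label{lyndon}
Let $A$ be a brace algebra with a totally ordered basis $E$.
\begin{enumerate}
\item The words $v$ such that $e_a(v)=0$ for all $a$ form a basis of the $\Gamma(A)$-module $T(A)$.
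\item If $K$ is a field of characteristic $p$, the words $v$ such that $p$ divides $e_a(v)$ for all $a$ form a basis of the $\Sigma(A)$-module $T(A)$.
\end{enumerate}
\end{lemma}

\begin{proof} We first compute shuffle products over $\mathbb{Z}$. Let $m\cdot v$ be the word whose Lyndon factors are those of $v$, together with $m_a$ further copies of each letter $a$. As $\gamma_m$ is the shuffle product of the $a^{\sh m_a}/m_a!$, we have
$$\gamma_m\sh P_v=c(m,v)P_{m\cdot v},\qquad c(m,v)=\prod_a\binom{m_a+e_a(v)}{m_a}.$$
Let $u<v$ be words of the same length. Any word occurring in $\gamma_m\sh u$ is strictly smaller than the word of $\gamma_m\sh v$ obtained by the same insertions at the same positions. So $\gamma_m\sh v$ and $\gamma_m\sh P_v$ have the same largest word, with the same coefficient. By (\ref{radford}),
$$\gamma_m\sh v=c(m,v)\,(m\cdot v)+\mbox{smaller rearrangements of }m\cdot v.$$

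In the first case, let $m$ be arbitrary; then $c(m,v)=1$. In the second case, let all $m_a$ be less than $p$; then $c(m,v)\equiv1$ modulo $p$ by Lucas' theorem. In both cases $(m,v)\mapsto m\cdot v$ is a bijection onto the set of all words. A word has finitely many rearrangements, so by triangularity the $\gamma_m\sh v$ form a basis of $T(A)$ over $K$. As $\gamma_m*v-\gamma_m\sh v$ consists of shorter words, the $\gamma_m*v$ also form a basis. \end{proof}

\subsection{Explicit generators}

Fix any total order on the planar trees decorated by $\D$, and take them as an alphabet. We define two sets of planar trees:
\begin{eqnarray*}
X_0&=&\{B_d(v)\mid d\in\D,\ e_t(v)=0\mbox{ for every tree }t\},\\
X_p&=&\{B_d(v)\mid d\in\D,\ p\mbox{ divides }e_t(v)\mbox{ for every tree }t\}.
\end{eqnarray*}

\begin{theo}\label{ring}
Let $\D$ be a nonempty set.
\begin{enumerate}
\item Over any commutative ring, $\Br(\D)$ is the free pre-Lie algebra with divided powers on $X_0$.
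\item Over a field of characteristic $p$, $\Br(\D)$ is the free restricted pre-Lie algebra on $X_p$.
\item $\Br(\D)$ is a free pre-Lie algebra if and only if $K$ contains $\mathbb{Q}$. In this case, it is free on $X_0$.
\end{enumerate}
\end{theo}

\begin{proof} Put $A=\Br(\D)$. By (\ref{graft}) and lemma \ref{lyndon}, $X_0$ is a basis of $A$ over $\Gamma(A)$. In the second case, $X_p$ is a basis of $A$ over $\Sigma(A)$. Lemma \ref{criterion} gives the first two points, and therefore the third one when $K$ contains $\mathbb{Q}$.

Otherwise, some prime $p$ is not invertible in $K$, and $K$ has a residue field of characteristic $p$. Freeness is preserved by base change, so we may assume that $K$ is this field. For any nonempty family $X$ in $A$, the pre-Lie morphism $\PL(X)\to A$ is $\Theta_X\circ\varphi$. It is not injective: for $x\in X$, $\varphi$ sends the tree $B_x(x^p)$ to $p!\,B_x(x^p)=0$. \end{proof}

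{\bf Example.} Let $\D$ have $D$ elements. Then $X_0$ has $D$ elements of degree $1$ and none of degree $2$. In degree $3$ it consists of the $D^2(D-1)/2$ trees $B_d(ab)$ with $a<b$ in $\D$. In degree $4$, the word $v$ is a Lyndon word of length $2$ or $3$, which gives
$$D\left(D^3+\frac{D^3-D}{3}\right)=\frac{D^2(4D^2-1)}{3}$$
trees. These numbers agree with those found in \cite{Foissy}.

\section{Freeness of the subalgebras of $\Br(\D)$}

\subsection{Modules over sub-bialgebras}

Here $K$ is a field. The next lemma goes back to \cite{LR,FoissyTrees}. We give a proof which does not depend on the characteristic.

\begin{lemma}\label{assoc}
$H=T(\Br(\D))$ is the free associative algebra on the set $G$ of planar forests whose first tree has a single vertex.
\end{lemma}

\begin{proof} Let $u,w$ be forests and $d\in\D$. In a term of the expansion (\ref{star}) of $u*(d\,w)$, the first tree is either a tree of $u$, or $B_d(u_1)$ for a prefix $u_1$ of $u$. Hence
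$$u*(d\,w)=B_d(u)\,w+\mbox{forests whose first tree has fewer vertices than }B_d(u).$$
Every nonempty forest can be written uniquely as $B_d(u)\,w$. By triangularity, $G$ is a basis of the $H$-module $H^+$. By induction on the degree, the products of elements of $G$ form a basis of $H$. \end{proof}

Let $M$ be a graded module over a connected graded algebra $R$. A {\it minimal family} of $M$ is a family of homogeneous elements which projects to a basis of $M/R^+M$. Such a family generates $M$, by induction on the degree. The first point of the following lemma is due to Milnor and Moore \cite{MM}, and the others are standard consequences.

\begin{lemma}\label{modules}
Let $H$ be a connected graded bialgebra and $R$ a graded sub-bialgebra.
\begin{enumerate}
\item $H$ is free as a graded left $R$-module and as a graded right $R$-module.
\end{enumerate}
Assume moreover that $H$ is a free associative algebra on a set $G$ of homogeneous elements.
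\begin{enumerate}\setcounter{enumi}{1}
\item If $M$ is a graded submodule of a free graded $R$-module $P$, then every minimal family of $M$ is a basis of $M$.
\item $R$ is the free associative algebra on any minimal family of $R^+$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. Let $Y$ be a minimal family of the left $R$-module $H$, and let $\pi:H\to H/R^+H$ be the projection. For $r\in R$,
$$(\mathrm{id}\otimes\pi)\Delta(ry)=\sum ry^{(1)}\otimes\pi(y^{(2)}).$$
Suppose that $\sum_y r_yy=0$ is a nontrivial relation, and let $n$ be the largest degree of an element $y$ with $r_y\neq0$. Apply $(\mathrm{id}\otimes\pi)\Delta$ and keep the terms whose second factor has degree $n$. We get $\sum_{\deg y=n}r_y\otimes\pi(y)=0$, a contradiction. For the right module, use the opposite product.

2. Let $X$ be a minimal family of $M$. Assume first that $R=H$, and take a nontrivial homogeneous relation $\sum_x h_xx=0$ of least degree. By minimality of $X$, all $h_x$ lie in $H^+$, so $h_x=\sum_{g\in G}g\,h_{g,x}$. Thus $\sum_g g\left(\sum_x h_{g,x}x\right)=0$ in $P$. As $P$ is free and $G$ is a basis of the right module $H^+$, each sum $\sum_x h_{g,x}x$ vanishes. These relations have smaller degrees, so they are trivial, a contradiction.

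In general, $H\otimes_RM$ is a graded submodule of the free $H$-module $H\otimes_RP$, by the first point. Its quotient by the action of $H^+$ is $M/R^+M$, so $X$ is a minimal family of it, hence a basis. So the map $R\otimes KX\to M$ becomes injective after applying $H\otimes_R-$. As $H$ is a nonzero free right $R$-module, this map is injective.

3. By the second point, a minimal family of $R^+\subseteq R$ is a basis of $R^+$. We conclude as in lemma \ref{assoc}. \end{proof}

\subsection{Main theorem}

\begin{theo}\label{main}
Let $K$ be any field and $\D$ any set.
\begin{enumerate}
\item Every brace subalgebra of $\Br(\D)$ is a free brace algebra.
\item Every divided power subalgebra of $\Br(\D)$ is a free pre-Lie algebra with divided powers.
\item Every pre-Lie subalgebra of $\Br(\D)$ is a free pre-Lie algebra in characteristic zero, and a free restricted pre-Lie algebra in characteristic $p$.
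\end{enumerate}
In other words, every $C$-subalgebra $B$ is $C$-free. If $B$ is graded, it is $C$-free on every minimal family of the $C(B)$-module $B$.
\end{theo}

\begin{proof} Put $A=\Br(\D)$ and $H=T(A)$. Assume first that $B$ is graded. By lemma \ref{sub}, $R=C(B)$ is a graded sub-bialgebra of $H$. The module $A$ is free over $H$, and $H$ is free over $R$ by lemma \ref{modules}. So $B$ is a graded submodule of the free $R$-module $A$. By lemmas \ref{assoc} and \ref{modules}, every minimal family of $B$ is a basis over $R$. By lemma \ref{criterion}, $B$ is $C$-free on this family.

For the general case we use the classical passage to leading terms \cite{Lewin}. For $b\neq0$, let $\overline b$ be its homogeneous component of highest degree. Let $\overline B$ be the span of the $\overline b$, for $b\in B\setminus\{0\}$. Every nonzero homogeneous element of $\overline B$ is of the form $\overline b$. Choose elements $b_i\in B$ such that the $\overline{b_i}$ form a basis of $\overline B$.

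The space $C(\overline B)$ is spanned by words, by elements $\gamma_m$, or by shuffle products in the $\overline{b_i}$, according to $C$. Let $u'$ be such an element, and let $u\in C(B)$ be the same expression in the $b_i$. Then $u'\act\overline{b_j}$ is either zero or the leading component of $u\act b_j\in B$. So $\overline B$ is a graded $C$-subalgebra.

Hence $\overline B$ is $C$-free on a homogeneous family $\overline X$, which we lift to a family $X$ of $B$. Identify $F_C(X)$ with $F_C(\overline X)$, graded by the degrees of the elements of $\overline X$. For every homogeneous $f\in F_C(X)$,
\begin{equation}\label{leading}
\Theta_X(f)=\Theta_{\overline X}(f)+\mbox{terms of degree less than }\deg f.
\end{equation}
As $\Theta_{\overline X}$ is injective on $F_C(X)$, so is $\Theta_X$. If $b\in B$ is nonzero, then $\overline b=\Theta_{\overline X}(f)$ for some homogeneous $f$, and $b-\Theta_X(f)\in B$ has smaller degree than $b$. By induction, $\Theta_X(F_C(X))=B$. \end{proof}

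\subsection{Corollaries}

An automorphism of the free algebra on $x_1,\ldots,x_n$ is {\it elementary} if it sends some $x_i$ to $\lambda x_i+g$ and fixes the other generators, where $\lambda\neq0$ and $g$ does not involve $x_i$. It is {\it tame} if it is a product of elementary automorphisms.

\begin{cor}\label{schreier}
Over any field, brace algebras and pre-Lie algebras with divided powers form Nielsen--Schreier varieties. So do restricted pre-Lie algebras in characteristic $p$. In these varieties, all automorphisms of finitely generated free algebras are tame.
\end{cor}

\begin{proof} A subalgebra of $F_C(X)$ is a $C$-subalgebra of $\Br(X)$, so it is free. For tameness we follow the usual argument \cite{Lewin}. Let $f$ be an automorphism and $f_i=f(x_i)$. We use induction on $\sum\deg f_i$.

If some $\overline{f_i}$ lies in the subalgebra generated by the $\overline{f_j}$, $j\neq i$, then an elementary automorphism lowers $\deg f_i$. Otherwise, let $B$ be the graded subalgebra generated by the $\overline{f_i}$. They span $B/(C(B)^+\act B)$. They are independent in this quotient, because a homogeneous element of $C(B)^+\act B$ is obtained from those $\overline{f_j}$ which have smaller degree. By theorem \ref{main}, they generate $B$ freely. By (\ref{leading}), $\deg f(g)$ is the degree of $g$ computed with the weights $\deg x_j=\deg f_j$. Taking $g=f^{-1}(x_k)$, we see that each $x_k$ is a linear combination of the $f_j$ of degree $1$. So $f$ is linear, hence tame. \end{proof}

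\begin{cor}
Over a field of characteristic $p$, every graded pre-Lie subalgebra $B$ of $\Br(\D)$, in particular $\Br(\D)$ itself, is a free restricted Lie algebra for the commutator and the map $a\mapsto a^{[p]}$.
\end{cor}

\begin{proof} The algebra $R=\Sigma(B)$ is generated by $B$, so $R^+$ has a minimal family $Y$ contained in $B$. By lemma \ref{modules}, $R$ is the free associative algebra on the primitive elements $Y$. Its primitive elements therefore form the free restricted Lie algebra on $Y$ \cite{MM}. As $R\subseteq T(B)$, they are exactly the elements of $B$. Finally, (\ref{proj}) gives $a*b-b*a=a\circ b-b\circ a$ and $a^{*p}=a^{[p]}$, the left-hand sides being primitive. \end{proof}

The next statement is an analogue of Witt's theorem on subrings of free Lie rings \cite{Witt}.

\begin{cor}\label{pid}
Let $K$ be a principal ideal domain, $\D$ a finite set, and $C=T$ or $\Gamma$. Let $B$ be a graded submodule of $\Br(\D)$ such that $\Br(\D)/B$ is torsion-free and $C(B)\act B\subseteq B$. Then $B$ is $C$-free, and $C(B)$ is a free associative algebra on homogeneous generators.
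\end{cor}

\begin{proof} In each degree, $B$ is a direct summand of a free module of finite rank. So $R=C(B)$ is free over $K$, and its construction commutes with base change. Let $M$ be $B$ or $R^+$, and put $N=M/R^+M$. Let $k$ be the fraction field or a residue field of $K$. By the proof of theorem \ref{main} and lemma \ref{modules}, $M\otimes k$ is free over $R\otimes k$. So the Poincar\'e--Hilbert series of $N\otimes k$ is the quotient of that of $M$ by that of $R$, and does not depend on $k$. Hence $N$ is free over $K$.

Lift a homogeneous basis of $N$ to a homogeneous family $X$ of $M$. In each degree, $R\otimes KX\to M$ is a surjection between free modules of the same finite rank, so it is bijective. We conclude by lemma \ref{criterion} if $M=B$, and as in lemma \ref{assoc} if $M=R^+$. \end{proof}

Over a field of characteristic zero, the following corollary is in \cite{Foissy,FoissyComod}, apart from the explicit set $X_0$.

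\begin{cor}
Let $K$ be any commutative ring and $\D$ a finite set. Grade $X_0$ by the number of vertices. Then $(\h_{PR}^\D)_{ab}$ and $\h_R^{X_0}$ are isomorphic graded Hopf algebras. Moreover, $(\h_{PR}^\D)_{ab}$ and $\h_R^\D$ are cofree, that is, isomorphic to tensor coalgebras.
\end{cor}

\begin{proof} It is enough to work over $\mathbb{Z}$. Let $X$ be a positively graded set, finite in each degree. The Hopf algebra $\h_{PR}^X$ has a basis of planar forests, and its product is concatenation. The coefficient of $u\otimes w$ in the coproduct of a forest $z$ counts the admissible cuts of $z$ with pruned part $u$ and trunk $w$. By (\ref{star}) and (\ref{graft}), this is the coefficient of $z$ in $u*w$. So the graded dual of $\h_{PR}^X$ is $T(\Br(X))$.

The abelianisation forgets the order of the trees of a forest, so its dual is $\Gamma(\Br(X))$. The quotient $\h_R^X$ forgets the whole planar structure, so its dual is $\Gamma(F_\Gamma(X))$. By theorem \ref{ring}, the bialgebra morphism $T(\Theta_{X_0})$ restricts to an isomorphism $\Gamma(F_\Gamma(X_0))\to\Gamma(\Br(\D))$, which proves the first claim. By corollary \ref{pid}, $\Gamma(\Br(\D))$ and $\Gamma(F_\Gamma(\D))$ are free associative algebras, which proves the second. \end{proof}

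\section{Limits of the freeness theorems}

In this section, $K$ is a field.

\subsection{Two obstructions in positive characteristic}

We first show that the word ``restricted'' cannot be removed from corollary \ref{schreier}. So ordinary pre-Lie algebras form a Nielsen--Schreier variety exactly in characteristic zero.

\begin{prop}
In characteristic $p$, the subalgebra $B$ of $\PL(\{x,y,z\})$ generated by $y$, $z$, $s=B_x(y^p)$ and $t=B_x(z^p)$ is not a free pre-Lie algebra.
\end{prop}

\begin{proof} Let $c(a,b)$ be the pre-Lie polynomial represented by the tree $B_b(a^p)$. By the description of the pre-Lie operad in \cite{CL}, $c(z,s)$ is the sum, over all maps from $\{1,\ldots,p\}$ to the vertices of $s$, of the trees obtained by attaching $p$ leaves $z$ according to the map. Group the maps by the cardinalities of their fibres. The resulting multinomial coefficients are divisible by $p$, except for constant maps. So
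$$c(z,s)=B_x(y^pz^p)+p\,B_x\!\left(y^{p-1}B_y(z^p)\right)=B_x(y^pz^p).$$
By symmetry, $c(z,s)=c(y,t)$. Hence the surjection onto $B$ from the free pre-Lie algebra $L$ on four generators is not injective.

The trees occurring in $B\circ B$ have degree at least $2$, and at least $p+2$ if they involve $x$. So $y,z,s,t$ form a basis of $B/(B\circ B)$. If $B$ were free, it would be isomorphic to $L$, and $L$ would have a surjective endomorphism which is not injective. This is impossible: a surjective endomorphism induces a bijection on each finite-dimensional quotient $L/L_{\geq n}$, and the ideals $L_{\geq n}$ intersect in zero. \end{proof}

The generators of theorem \ref{ring} depend on an order. In characteristic zero, \cite{DF} gives a functorial space of generators. This cannot be done in characteristic $p$.

\begin{prop}
In characteristic $p$, the brace operad is not free as a left module over the pre-Lie operad.
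\end{prop}

\begin{proof} Let $n=p+1$ and $\D=\{1,\ldots,n\}$. Let $M$ be the multilinear part of $\Br(\D)$, and $N=M\cap(\Br(\D)\circ\Br(\D))$. The group $S_n$ acts freely on the trees which span $M$. If the left module were free, $N$ would have an $S_n$-stable complement in $M$. This complement would be projective, hence free, over the group algebra of a cyclic subgroup of order $p$. So $p$ would divide $\dim M/N$.

By theorem \ref{ring}, the multilinear trees of $X_p$ give a basis of $M/N$, and these are the multilinear trees of $X_0$. Reading Lyndon factors as cycles, we see that the number of orderings of $k$ distinct letters with no Lyndon factor of length one is the number $\delta_k$ of derangements of $k$ objects. Let $c_k$ be the number of undecorated planar trees with $n$ vertices whose root has $k$ children. Then
$$\dim M/N=\sum_{k=1}^p\frac{n!}{k!}\,c_k\delta_k\equiv(p+1)\delta_p\equiv(-1)^p\pmod p,$$
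because $c_p=1$ and $\delta_p=p\delta_{p-1}+(-1)^p$. This is a contradiction. \end{proof}

\subsection{Failure of the converse}

We finally show that the pre-Lie structure does not detect whether a brace algebra is free. We do not classify the brace algebras whose pre-Lie structure is free.

\begin{prop}
Over any field, let $A$ be the brace algebra generated by $b,c,d$ with the single relation $\langle b,c;d\rangle=0$. Then $A$ is $\Gamma$-free and $\Sigma$-free, but it is not a free brace algebra.
\end{prop}

\begin{proof} By lemma \ref{assoc}, a free brace algebra $F$ is a free module over the domain $T(F)$. So $u\act a\neq0$ for all nonzero $u\in T(F)$ and $a\in F$. In $A$ we have $(bc)\act d=0$, so $A$ is not a free brace algebra.

Let us describe $A$ as a module over $H=T(A)$. Put $F=\Br(\{b,c,d\})$ and $r=B_d(bc)$. Let $I$ be the ideal generated by $r$. The kernel $J$ of $T(F)\to H$ is an ideal for $*$, spanned by the words with a letter in $I$. The space
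$$I'=T(F)\act r+B_b(J)+B_c(J)+B_d(J)$$
contains $r$ and is contained in $I$. By (\ref{graft}), $T(F)\act I'\subseteq I'$ and $J\act F\subseteq I'$. So $I'$ is an ideal, and $I'=I$. Consequently, as $H$-modules,
$$A=(H\act b)\oplus(H\act c)\oplus(H\act d)\cong H\oplus H\oplus H/(H*bc).$$
Let $\beta:A\to H$ be the projection on the first summand, and let $\kappa:A\to K$ give the coefficient of $c$. Then $\beta(u\act a)=u*\beta(a)$ and $\kappa(u\act a)=\varepsilon(u)\kappa(a)$.

Let $\mu:H\to A\otimes A$ be the projection on words of length two, and let $H$ act on $A\otimes A$ through $\Delta$. By (\ref{proj}) and (\ref{length}),
\begin{eqnarray*}
\mu(u*w)&=&u\act\mu(w)+\varepsilon(w)\mu(u)\\
&&+\sum\left((u^{(1)}\act\pr(w))\otimes\pr(u^{(2)})+\pr(u^{(1)})\otimes(u^{(2)}\act\pr(w))\right).
\end{eqnarray*}
Let $\sigma$ be the flip of $A\otimes A$. If $u\in\Gamma(A)$, cocommutativity shows that the action of $u$ commutes with $\sigma$, and that $\mu(u*w)-u\act\mu(w)$ is fixed by $\sigma$. So the homogeneous map
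$$\lambda=(\beta\otimes\kappa)\circ(\mathrm{id}-\sigma)\circ\mu:H\longrightarrow H$$
is $\Gamma(A)$-linear. For any $u\in H$, the same formula gives $\mu(u*bc)=\sum(u^{(1)}\act b)\otimes(u^{(2)}\act c)$. As $\beta$ vanishes on $H\act c$, we get $\lambda(u*bc)=u$.

Hence $H/(H*bc)$ is a graded direct summand of $H$ over $R=\Gamma(A)$, and also over $R=\Sigma(A)$. By the first point of lemma \ref{modules}, $A$ is a graded projective $R$-module. As $R$ is connected, $A$ is a free graded $R$-module. Lemma \ref{criterion} ends the proof. \end{proof}

\begin{thebibliography}{99}

\bibitem{Cesaro} A.~Cesaro, \emph{On PreLie algebras with divided symmetries}, arXiv:1509.05599.

\bibitem{Chapoton} F.~Chapoton, \emph{Un th\'eor\`eme de Cartier-Milnor-Moore-Quillen pour les big\`ebres dendriformes et les alg\`ebres braces}, J. Pure Appl. Algebra \textbf{168} (2002), 1--18.

\bibitem{CL} F.~Chapoton and M.~Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Internat. Math. Res. Notices (2001), no.~8, 395--408.

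\bibitem{CK} A.~Connes and D.~Kreimer, \emph{Hopf algebras, renormalization and noncommutative geometry}, Comm. Math. Phys. \textbf{199} (1998), 203--242.

\bibitem{DF} V.~Dotsenko and L.~Foissy, \emph{Enriched pre-Lie operads and freeness theorems}, J. Comb. Algebra \textbf{6} (2022), 23--44, arXiv:2002.10536.

\bibitem{DU} V.~Dotsenko and U.~Umirbaev, \emph{An effective criterion for Nielsen--Schreier varieties}, arXiv:2205.05364.

\bibitem{Dz} A.~Dzhumadil'daev, \emph{Jacobson formula for right-symmetric algebras in characteristic $p$}, Comm. Algebra \textbf{29} (2001), 3759--3771.

\bibitem{DL} A.~Dzhumadil'daev and C.~L\"ofwall, \emph{Trees, free right-symmetric algebras, free Novikov algebras and identities}, Homology Homotopy Appl. \textbf{4} (2002), 165--190.

\bibitem{FoissyComod} L.~Foissy, \emph{Finite-dimensional comodules over the Hopf algebra of rooted trees}, J. Algebra \textbf{255} (2002), arXiv:math/0105210.

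\bibitem{FoissyTrees} L.~Foissy, \emph{Les alg\`ebres de Hopf des arbres enracin\'es d\'ecor\'es, I, II}, Bull. Sci. Math. \textbf{126} (2002), 193--239 and 249--288.

\bibitem{Foissy} L.~Foissy, \emph{Free brace algebras are free pre-Lie algebras}, Comm. Algebra \textbf{38} (2010), arXiv:0809.2866.

\bibitem{GV} M.~Gerstenhaber and A.~A.~Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Internat. Math. Res. Notices (1995), no.~3, 141--153.

\bibitem{Lewin} J.~Lewin, \emph{On Schreier varieties of linear algebras}, Trans. Amer. Math. Soc. \textbf{132} (1968), 553--562.

\bibitem{LMZ} Y.~Li, Q.~Mo and X.~Zhao, \emph{The Freiheitssatz and automorphisms for free brace algebras}, arXiv:1810.00519.

\bibitem{LR} J.-L.~Loday and M.~Ronco, \emph{Hopf algebra of the planar binary trees}, Adv. Math. \textbf{139} (1998), 293--309.

\bibitem{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

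\bibitem{OG} J.-M.~Oudom and D.~Guin, \emph{On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory \textbf{2} (2008), 147--167, arXiv:math/0404457.

\bibitem{Radford} D.~E.~Radford, \emph{A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra \textbf{58} (1979), 432--454.

\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Umirbaev} U.~U.~Umirbaev, \emph{Schreier varieties of algebras}, Algebra and Logic \textbf{33} (1994), 180--193.

\bibitem{Verstraete} M.~Verstraete, \emph{Pre-Lie algebras with divided powers and the Deligne groupoid in positive characteristic}, Algebr. Geom. Topol. \textbf{25} (2025), 5567--5606.

\bibitem{Witt} E.~Witt, \emph{Die Unterringe der freien Lieschen Ringe}, Math. Z. \textbf{64} (1956), 195--216.

\end{thebibliography}

\end{document}
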